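\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof of the Hard Lefschetz theorem]{A Short Proof of the Hard Lefschetz Theorem for Nonrational Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karu proved the Hard Lefschetz theorem and the Hodge-Riemann-Minkowski relations for the intersection cohomology of an arbitrary convex polytope by reducing them to McMullen's theorem on simple polytopes. We give a shorter proof which does not assume the simple case. The Lefschetz operation is factored through the intersection cohomology of faces of odd codimension, and the signs are found by cutting the normal fan with hyperplanes.
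\end{abstract}

\maketitle

\addtocounter{section}{-1}

\section{Introduction}

Let $P$ be a convex polytope of dimension $n$. R.~Stanley \cite{S2} attached to the face lattice of $P$ a symmetric vector $(h_0,\ldots,h_n)$. When $P$ is simple and has $f_i$ faces of dimension $i$, this vector is given by $\sum h_kt^k=\sum f_i(t-1)^i$. For simple polytopes \cite{S1} and for rational ones \cite{S2}, he deduced the inequalities
\[ 1=h_0\leq h_1\leq\ldots\leq h_{\lfloor n/2\rfloor} \]
from the Hard Lefschetz theorem for a toric variety. A general polytope has no toric variety. Barthel, Brasselet, Fieseler and Kaup \cite{BBFK1} and Bressler and Lunts \cite{BL1} therefore built the intersection cohomology $IH(\Sigma)$ directly from the normal fan $\Sigma$ of $P$. They reduced the inequalities to the following statement, which was then proved by K.~Karu \cite{K1}.

\begin{theorem}[Hard Lefschetz]\label{thm-HL}
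If $l$ is a strictly convex conewise linear function on a complete $n$-dimensional fan $\Sigma$, then
\[ l^k: IH^{n-k}(\Sigma)\longrightarrow IH^{n+k}(\Sigma) \]
is bijective for every $k>0$.
\end{theorem}

Karu obtained this from a positivity property of the Poincar\'e pairing $\la\cdot,\cdot\ra$ on $IH(\Sigma)$.

\begin{theorem}[Hodge-Riemann-Minkowski relations]\label{thm-HRM}
Let $\Sigma$ and $l$ be as above and let $k\geq0$. Every nonzero $x\in IH^{n-k}(\Sigma)$ with $l^{k+1}x=0$ satisfies
\[ (-1)^{\frac{n-k}{2}}\la l^kx,x\ra>0. \]
\end{theorem}

The argument of \cite{K1} was streamlined in \cite{BL2} and recast in terms of polytopes in \cite{BBFK3}. All three versions take as input the simplicial case, a theorem of McMullen \cite{M} (see also \cite{T,FK}), and descend from it along a sequence of star subdivisions. The descent requires local product structures, a K\"unneth theorem, a gluing argument with an auxiliary fan, and a deformation of that fan to a product.

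The purpose of this paper is to prove both theorems without these constructions and without McullenPlaceholder
\end{document}
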